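\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\runin}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}
\title{Online Hitting Sets for Weighted Points and Arbitrary Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the online minimum-weight hitting set problem in geometric range spaces. The input is a set of $n$ points with positive costs, and each arriving object must be hit at once by a purchased point. For disks of arbitrary radii, we prove that there is a randomized $O(\log n)$-competitive algorithm. This is optimal and improves the previous bound of $O(\log^2 n)$. The result extends to pseudo-disks, halfspaces in $\RR^3$, and every set system of linear shallow-cell complexity. We also prove that randomization is necessary: every deterministic algorithm has competitive ratio $\Omega(\log n\log\log n)$, even for disks with radii in $[1,1+\eps]$, where $O(\log n)$ is achievable for unit costs. The main tool for the upper bound is a sparse graph built online from the posterior distribution of the optimum. Each object is served by the lowest point of a canonical clique in this graph. The algorithm is obtained through the minimax theorem, and we make no claim about its running time.
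\end{abstract}

\section{Introduction}

An instance of the \textsl{Weighted Hitting Set} problem consists of a set $P$ of $n\geq 2$ elements, a cost $c_p>0$ for each $p\in P$, and nonempty subsets $S_1,S_2,\ldots$ of $P$. A \defn{hitting set} is a subset of $P$ that meets every $S_t$, and we seek one of minimum total cost. In the \defn{online} version, an algorithm knows $P$, the costs, and the family of sets that may be requested. The \defn{requests} $S_t$ are then revealed in sequence. Before it sees $S_{t+1}$, the algorithm must own an element of $S_t$, and purchases are final.

Let $\alg(\sigma)$ be the cost paid by an algorithm on a sequence $\sigma$, and let $\opt(\sigma)$ be the minimum cost of a hitting set for $\sigma$. The \defn{competitive ratio} of the algorithm is
\[
\sup_\sigma \frac{\E[\alg(\sigma)]}{\opt(\sigma)},
\]
where the expectation is over its random choices and $\sigma$ does not depend on them. The ratio measures the price of not knowing the future, and places no limit on computation. Alon et al.~\cite{Alon} gave a deterministic $O(\log n\log |\mathcal{S}|)$-competitive algorithm, where $\mathcal{S}$ is the family of possible requests.

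\runin{Geometric Hitting Set.}
When $P$ is a point set and the requests are cut out by disks, halfspaces, or boxes in a fixed dimension, $|\mathcal S|$ is polynomial in $n$, and the bound above becomes $O(\log^2 n)$. Intervals on a line already force $\Omega(\log n)$~\cite{ES}. The question is when the geometry removes the second logarithm.

\subsection{Related Previous Work}

\runin{Offline Weighted Problem.}
Varadarajan~\cite{Var} introduced quasi-uniform sampling for weighted geometric covering. Chan et al.~\cite{CGKS} refined it to an $O(1)$-approximation for all set systems of linear shallow-cell complexity. These include disks in the plane and halfspaces in $\RR^3$.

\runin{Online Problem with Unit Costs.}
Even and Smorodinsky~\cite{ES} obtained the optimal ratio $\Theta(\log n)$ for intervals, half-planes, and congruent disks. De, Singh, and T\'oth~\cite{DST} gave a deterministic $O(\log M\log n)$-competitive algorithm for disks with radii in $[1,M]$. Their ratio is $O(\log n)$ if $M$ is a constant, or if a given line separates $P$ from the centers of the disks. They later reached $O(\log n)$ for axis-aligned squares of all sizes~\cite{DSTsq}. Recently, Zhou, Cao, and Zhang~\cite{ZCZ} gave a randomized $O(\log n)$-competitive algorithm for arbitrary disks, and more generally for range spaces with sparse Delaunay graphs. They also proved a matching randomized lower bound for collinear points.

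\runin{Online Problem with Arbitrary Costs.}
Deterministic $O(\log n)$-competitive algorithms are known for several structured covering problems, including the parking permit problem~\cite{Mey}, tree augmentation~\cite{NUW}, and connectivity augmentation~\cite{GHL}. Bhore, Gupta, and Kumar~\cite{BGK} announced a randomized ratio of $O(\log n\log\log n)$ for linear shallow-cell complexity. That paper was retracted, because the system of point copies that it builds over time need not have low shallow-cell complexity; see~\cite{HSUZ,ZCZ}. Hathcock et al.~\cite{HSUZ} recovered the bound $O(\log n\log\log n)$ for bottomless rectangles and for unions of two three-sided rectangles. For weighted points and disks, the best published bounds remained $\Omega(\log n)$ and $O(\log^2 n)$, for both deterministic and randomized algorithms.

\subsection{Our Results and Technical Contribution}

We determine the randomized competitive ratio for weighted points and disks, and show that no deterministic algorithm attains it. Table~\ref{tab} compares our bounds with earlier ones.

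\begin{table}[htbp]
\centering\small
\begin{tabular}{||p{1.5cm}|p{5.1cm}|p{3.5cm}|p{4.2cm}||}
\hline
Costs & Objects & Lower Bound & Upper Bound\\
\hline\hline
Unit & Disks with radii in $[1,1+\eps]$ & $\Omega(\log n)$~\cite{ES} & $O(\log n)$~\cite{DST}\\
\hline
Unit & Arbitrary disks & $\Omega(\log n)$~\cite{ZCZ} $(\#)$ & $O(\log n)$~\cite{ZCZ} $(\#)$\\
\hline
Arbitrary & Bottomless rectangles & $\Omega(\log n)$~\cite{ZCZ} $(\#)$ & $O(\log n\log\log n)$~\cite{HSUZ} $(\#)$\\
\hline
Arbitrary & Disks, halfspaces, boxes & $\Omega(\log n)$~\cite{ZCZ} $(\#)$ & $O(\log^2 n)$~\cite{Alon}\\
\hline\hline
Arbitrary & Arbitrary disks, pseudo-disks, halfspaces in $\RR^3$ & $\Omega(\log n)$~\cite{ZCZ} $(\#)$ & $O(\log n)$ $(\#)$\newline [Corollary~\ref{cor:disks}]\\
\hline
Arbitrary & Axis-aligned boxes in $\RR^2$ and $\RR^3$ & $\Omega(\log n)$~\cite{ZCZ} $(\#)$ & $O(\log n\log\log n)$ $(\#)$\newline [Corollary~\ref{cor:boxes}]\\
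\hline
Arbitrary & Disks with radii in $[1,1+\eps]$ & $\Omega(\log n\log\log n)$\newline [Theorem~\ref{thm:lower}] & $O(\log^2 n)$~\cite{Alon}\\
\hline
\end{tabular}
\caption{Competitive ratios for $n$ points. Bounds marked $(\#)$ concern randomized algorithms, and the others deterministic ones. The three rows at the bottom contain the new results.}
\label{tab}
\end{table}

\runin{Canonical Cliques.}
De, Singh, and T\'oth~\cite{DST} serve a request by the \emph{lowest point} of a \emph{canonical piece}, and show that each point of an optimum is responsible for only $O(\log n)$ canonical pieces. Their pieces are dyadic intervals fixed in advance. Our rule resembles theirs, but we measure height by cost and take as canonical pieces the cliques of a graph that grows with the input. In Section~\ref{sec:cliques}, we show that the cost of this rule is governed by the vertices and edges of the graph, where an edge is priced at its cheaper endpoint (Theorem~\ref{thm:round}). The proof uses copies of points and repeated halving, as in~\cite{Var,CGKS} and the online samplers of~\cite{BGK,HSUZ}. It needs no bound on the shallow-cell complexity of the copies.

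\runin{Sparse Range Spaces.}
Our main result is a ratio of $O(\log n\log(2\gamma))$ for range spaces of constant VC-dimension whose Delaunay graphs have at most $\gamma$ edges per vertex (Theorem~\ref{thm:main} in Section~\ref{sec:general}). Disks have $\gamma=3$. By the minimax theorem, we may assume that the input is drawn from a known distribution. The posterior probability that a point belongs to the optimum is then a martingale. Kesselheim et al.~\cite{KMPS} used this viewpoint, together with Doob's inequality, for fractional online covering.

Our new step is to use the martingale to control the \emph{rounding} (Section~\ref{sec:bayes}). The difficulty in rounding online is that a range that is shallow now may fill up later. The number of ranges that are shallow at some time is therefore not bounded by the sparsity of any single Delaunay graph. For the posterior, however, the weight that a range will receive later is bounded in expectation by its present mass. This lets us charge all edges ever created to one static weight function. Each point of the optimum pays $O(\log n)$ times its cost on average.

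\runin{Deterministic Algorithms.}
We prove a lower bound of $\Omega(\log n\log\log n)$ for disks of nearly equal radii whose centers are separated from $P$ by a line (Theorem~\ref{thm:lower} in Section~\ref{sec:lower}). Hence the deterministic $O(\log n)$ bounds of~\cite{DST} do not extend to weighted points. The construction combines the halving adversary of~\cite{ES} with nested rent-or-buy decisions in the spirit of~\cite{Mey}. The extra factor comes from a harmonic sum.

\section{Canonical Cliques and Their Lowest Points}
\label{sec:cliques}

This section contains two tools: a bound on pairs of points in shallow ranges (Section~\ref{ssec:pairs}), and an algorithm for ranges that arrive together with a clique (Section~\ref{ssec:round}).

\subsection{Pairs in Shallow Ranges}
\label{ssec:pairs}

\runin{Preliminaries.}
A \defn{range space} is a pair $(P,\cR)$, where $\cR$ is a family of subsets of $P$ called \defn{ranges}. We assume that its VC-dimension is at most a constant $d\geq 1$. By Sauer's lemma, the ranges cut out at most $(k+1)^d$ subsets of any $k$ points. For $s\colon P\to\RR_{\geq 0}$ and $Q\subseteq P$, write $s(Q)=\sum_{p\in Q}s_p$ and $c\cdot s=\sum_{p\in P}c_ps_p$. We abbreviate $c_{ab}=\min\{c_a,c_b\}$.

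\begin{definition}
The \defn{Delaunay graph} of $Q\subseteq P$ has vertex set $Q$, and its edges are the two-element sets of the form $R\cap Q$ with $R\in\cR$. The range space has \defn{Delaunay density} at most $\gamma$, where $\gamma\geq1$, if this graph has at most $\gamma|Q|$ edges for every $Q\subseteq P$.
\end{definition}

A shattered set has a complete Delaunay graph, so the VC-dimension is at most $2\gamma+1$. The following lemma is a weighted form of a standard application of Clarkson--Shor sampling~\cite{CS}; compare Chan and Har-Peled~\cite{CH}.

\begin{lemma}\label{lem:pairs}
Let $(P,\cR)$ have Delaunay density at most $\gamma$, let $s\colon P\to\RR_{\geq0}$, and let $z>0$. Call an ordered pair $(a,b)$, possibly with $a=b$, \defn{$z$-shallow} if some $R\in\cR$ with $s(R)\leq z$ contains $a$ and $b$. Then
\[
\sum_{(a,b)\ z\text{-shallow}} s_as_b\,c_{ab}\leq 9\gamma z\,(c\cdot s).
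\]
\end{lemma}
\begin{proof}
Fix $Q\subseteq P$ and $x>0$, and let $Q_x=\{p\in Q:c_p>x\}$. A Delaunay edge $ab$ of $Q$ with $c_{ab}>x$ is also a Delaunay edge of $Q_x$, so there are at most $\gamma|Q_x|$ such edges. Integrating over $x$ shows that the sum of $c_{ab}$ over the Delaunay edges of $Q$ is at most $\gamma\,c(Q)$.

Now include each point $p$ with $s_p\leq z$ in $Q$ independently with probability $s_p/(2z)$. Let $a\neq b$ lie in a range $R$ with $s(R)\leq z$. With probability at least $1/2$, no other point of $R$ is in $Q$. Thus $ab$ is a Delaunay edge of $Q$ with probability at least $s_as_b/(8z^2)$. Since $\E[c(Q)]\leq (c\cdot s)/(2z)$, the unordered pairs contribute at most $4\gamma z(c\cdot s)$, and the ordered pairs with $a\neq b$ contribute twice that. If $(a,a)$ is $z$-shallow, then $s_a\leq z$, so these pairs contribute at most $z(c\cdot s)$.
\end{proof}

\subsection{Ranges with a Heavy Clique}
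\label{ssec:round}

Consider the following auxiliary problem, with given parameters $\theta>0$, $\gamma\geq1$, and $N\in\mathbb N$. \defn{Items} arrive over time. An item $\alpha$ is located at a point of $P$, has the cost $c_\alpha$ of that point, and has a \defn{weight} $w_\alpha$ that is a positive multiple of $1/N$. Several items may share a location. A request is a pair $(R,T)$, where $R\in\cR$ and $T$ is a set of existing items, located in $R$, of total weight at least $\theta$. The algorithm must hit $R$. The whole input is fixed before the algorithm makes its random choices.

Two items, possibly equal, become \defn{adjacent} when they first appear together in a set $T$. Each $T$ is therefore a clique, with loops. For the final graph, define
\[
C=\sum_\alpha w_\alpha c_\alpha
\qquad\text{and}\qquad
W=\sum_{\{\alpha,\beta\}\text{ adjacent}}w_\alpha w_\beta\min\{c_\alpha,c_\beta\}.
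\]

\runin{Copies and layers.}
Replace each item $\alpha$ by $Nw_\alpha$ \defn{copies}, with the same location and cost. Two distinct copies are adjacent if their items are. Order the copies by cost, breaking ties by order of creation; the words \emph{lowest} and \emph{higher} refer to this order. Let $V_0$ be the set of all copies, and obtain $V_{j+1}$ by keeping each copy of $V_j$ independently with probability $1/2$. The coins of a copy are tossed when it is created.

Let $k^*=A_d\ln(2\gamma)$, where $A_d$ is a constant depending only on $d$. We choose it so large that $k^*\geq1$ and
\begin{equation}\label{eq:kstar}
2^d(\gamma k^3)^{d+2}\exp\!\big(-(k^*)^{2/3}k^{1/3}/256\big)\leq k^{-2}\qquad\text{for all }k\geq k^*.
\end{equation}
To see that this is possible, put $k=uk^*$ with $u\geq 1$. The logarithm of $2^d(\gamma k^3)^{d+2}k^2$ is at most $(3d+8)(\ln(2\gamma)+\ln k^*+3)\,u^{1/3}$, whereas $(k^*)^{2/3}k^{1/3}=k^*u^{1/3}$. Define
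\[
k_j=\frac{N\theta}{2^j},\qquad \Delta_j=\gamma k_j^3,\qquad \kappa_j=k_j-\tfrac12(k^*)^{1/3}k_j^{2/3}.
\]
Let $J$ be the largest $j\geq 0$ with $k_j\geq k^*$, or $J=0$ if there is none. Then $k_J<2k^*$, and $\kappa_j\geq k_j/2$ whenever $k_j\geq k^*$. Since $2^{-2/3}-1/2>1/8$, we also have
\begin{equation}\label{eq:gap}
\kappa_j/2-\kappa_{j+1}\geq \tfrac1{16}(k^*)^{1/3}k_j^{2/3}.
\end{equation}

\runin{Online algorithm $\alg_0$ for ranges with a clique.}
When $(R,T)$ arrives, update the graph, and let $A$ be the set of copies of the items in $T$. Perform the following steps for $j=0,\ldots,J-1$. At the start of iteration $j$, the set $A\subseteq V_j$ is a clique located in $R$ with $|A|\geq\kappa_j$. This holds for $j=0$, since $|A|\geq k_0$.
\begin{enumerate}
\item Let $o$ be the lowest copy in $A$. Let $U$ consist of $o$ and its higher neighbors in $V_j$ in the current graph. Note that $A\subseteq U$.
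\item If $|U|>\Delta_j$, buy the location of $o$ and stop.
\item Otherwise, consider the copies of $U$ located in $R$. Let $A'$ be the lexicographically first clique of size $\lceil\kappa_j\rceil$ among them; one exists because of $A$. We call $A'$ a \defn{canonical clique} of $o$. If $|A'\cap V_{j+1}|<\kappa_{j+1}$, buy the location of $o$ and stop. If not, set $A:=A'\cap V_{j+1}$.
\end{enumerate}
If the loop ends without a purchase, buy the location of the lowest copy in $A\subseteq V_J$. The set $A$ is nonempty and located in $R$ throughout, so $R$ is hit in every case.

\runin{Competitive analysis.}
We bound the three types of purchases separately.

\begin{theorem}\label{thm:round}
The expected cost of $\alg_0$ is $O\big(\log(2\gamma)\,C/\theta+W/(\gamma\theta^2)\big)$, where the hidden constant depends only on $d$.
\end{theorem}
\begin{proof}
A copy is in $V_j$ with probability $k_j/(N\theta)$, so the expected total cost of $V_j$ is $k_jC/\theta$. Price an edge between two copies at the cost of its lower endpoint. The expected total price of the edges within $V_j$, in the final graph, is then at most $k_j^2W/\theta^2$. A point is paid for only once, so we count each copy at most once for each step and each $j$.

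The purchases made after the loop cost at most $k_JC/\theta\leq 2k^*C/\theta$ in expectation.

If $o$ is bought in Step~2 of iteration $j$, then it is the lower endpoint of at least $\Delta_j/2$ edges within $V_j$. The expected cost of these purchases is therefore at most
\[
\frac{2}{\Delta_j}\cdot\frac{k_j^2W}{\theta^2}=\frac{2W}{\gamma\theta^2k_j}.
\]

For Step~3, condition on $V_j$ and fix $o\in V_j$. The graph induced by the set $U$ of $o$ only grows with time. While $|U|\leq\Delta_j$, it has at most $\Delta_j^2$ vertices and edges in total, so it takes at most $\Delta_j^2$ values. For each value, the ranges cut out at most $(2\Delta_j)^d$ subsets of $U$. The graph and the subset determine $A'$. Hence every canonical clique of $o$ belongs to a family of at most $2^d\Delta_j^{d+2}$ sets, and this family is determined by the input and $V_j$.

Each of these sets has size $\lceil\kappa_j\rceil\leq 2k_j$. By \eqref{eq:gap} and Hoeffding's inequality, it has fewer than $\kappa_{j+1}$ copies in $V_{j+1}$ with probability at most $\exp(-(k^*)^{2/3}k_j^{1/3}/256)$. By \eqref{eq:kstar} and the union bound, $o$ is ever bought in Step~3 of iteration $j$ with probability at most $k_j^{-2}$. The expected cost of these purchases is at most $C/(\theta k_j)$.

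Finally, $\sum_{j<J}1/k_j\leq 1$, and the theorem follows.
\end{proof}

\section{Sparse Range Spaces: Bayesian Setting}
\label{sec:bayes}

Let $(P,\cR)$ have Delaunay density at most $\gamma$ and VC-dimension at most $d$. We allow a request to be any nonempty union of at most $m$ ranges, where $m$ is a constant. For each possible request we fix one such decomposition, and call its members the \defn{parts} of the request. The number $\tau$ of possible requests is at most $(n+1)^{dm}$.

In this section, the sequence $S_1,\ldots,S_\tau$ is drawn from a distribution $\cD$ that the algorithm knows. Requests may repeat and may be arbitrarily correlated. Let $P^*$ be a minimum-cost hitting set, chosen as a fixed function of the sequence, and let $\opt=c(P^*)$. Write $\cF_t$ for the information contained in $S_1,\ldots,S_t$. For each $p\in P$, the \defn{posterior}
\[
y_p^t=\Pr[p\in P^*\mid\cF_t],\qquad t=0,\ldots,\tau,
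\]
is a martingale with values in $[0,1]$.

\runin{Items that track the posterior.}
Let $N$ be the smallest power of 2 with $N\geq 4n$, and let $L=4(1+\log_2N)$. Every point has at most one \defn{current item}, and initially it has none. At each time $t\geq1$, we update every point $p$ as follows.
\begin{itemize}
\item If $p$ has a current item of weight $w$ and $y_p^t\notin[w/2,4w)$, then this item stops being current.
\item If $p$ now has no current item and $y_p^t\geq1/N$, then we create a current item at $p$. Its weight is the power $w$ of 2 with $w\leq y_p^t<2w$.
\end{itemize}
After the update, either $p$ has a current item, whose weight $w_p^t$ satisfies $y_p^t<4w_p^t$, or else $y_p^t<1/N$. Items are never deleted, and they depend only on the requests. Let $X_p^{\leq t}$ and $X_p^{>t}$ be the total weights of the items created at $p$ up to time $t$ and after time $t$, respectively. Let $X_p$ be their sum.

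\begin{lemma}\label{lem:future}
For every $p\in P$ and $0\leq t\leq\tau$, we have $\E[X_p^{>t}\mid\cF_t]\leq L\,y_p^t$.
\end{lemma}
\begin{proof}
We use Doob's maximal inequality: a nonnegative martingale that has value $y$ at a stopping time subsequently reaches a value of at least $x$ with conditional probability at most $y/x$.

Fix a weight $w$. The probability that $p$ receives an item of weight $w$ after time $t$ is at most $y_p^t/w$. Condition on the history up to the creation of such an item. The posterior is then below $2w$, so the item stops being current at a value of at least $4w$ with some probability $u\leq1/2$. If instead it stops at a value below $w/2$, then the posterior returns to $w$ with probability at most $1/2$. So a further item of weight $w$ is created with probability at most $u+(1-u)/2\leq3/4$.

The expected number of items of weight $w$ created after time $t$ is thus at most $4y_p^t/w$, and their expected total weight is at most $4y_p^t$. There are $1+\log_2N$ possible weights.
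\end{proof}

The analysis will apply Lemma~\ref{lem:pairs} to the random function $s$ below. We also need its part $s^t\leq s$ that omits the items created up to time $t$:
\[
s_p=\one[p\in P^*]+X_p/L,\qquad s_p^t=\one[p\in P^*]+X_p^{>t}/L.
\]
Lemma~\ref{lem:future} gives
\begin{equation}\label{eq:means}
\E[c\cdot X]\leq L\,\E[\opt],\qquad \E[c\cdot s]\leq2\,\E[\opt],\qquad \E[s_p^t\mid\cF_t]\leq2y_p^t.
\end{equation}

\runin{Choosing a clique in each request.}
Let $Z_t=s^t(S_t)$. Since $P^*$ hits $S_t$, we always have $Z_t\geq1$. We want to use points $a\in S_t$ for which $s_a^t$ is likely to be large in outcomes where $Z_t$ is small. The posterior alone does not guarantee this, because the event $a\in P^*$ may be correlated with a large $Z_t$. We therefore give each $a\in S_t$ the \defn{share}
\[
\mu_a^t=\E\big[s_a^t/Z_t\;\big|\;\cF_t\big].
\]
The algorithm can compute the shares from $\cD$ at time $t$. They sum to 1, and $\mu_a^t\leq2y_a^t$ by \eqref{eq:means}. For integers $i\geq0$, let $\theta_i=2^i/(32m(i+1)^2)$.

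\begin{lemma}\label{lem:clique}
For every $t$, there are an integer $i\geq0$, a part $R$ of $S_t$, and a set $Q\subseteq R$ of points with current items, such that $\sum_{a\in Q}w_a^t\geq\theta_i$ and every $a\in Q$ satisfies
\begin{equation}\label{eq:charge}
w_a^t\leq 2^{i-1}\,\E\Big[\frac{s_a^t}{Z_t}\,\one[Z_t\leq2^{i+2}]\;\Big|\;\cF_t\Big].
\end{equation}
\end{lemma}
\begin{proof}
The points without a current item have total share at most $2n/N\leq1/2$. Every other point $a\in S_t$ has $\mu_a^t<8w_a^t$. If its share is positive, then it belongs to exactly one of the sets
\[
Q_i=\{a\in S_t:\ a\text{ has a current item and } 2^{2-i}w_a^t<\mu_a^t\leq2^{3-i}w_a^t\},\qquad i\geq0.
\]
Suppose that the current items of $Q_i\cap R$ have total weight below $\theta_i$ for every $i$ and every part $R$. Then the sets $Q_i$ have total share at most
\[
\sum_{i\geq0}2^{3-i}m\theta_i=\frac14\sum_{i\geq0}\frac1{(i+1)^2}<\frac12,
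\]
which is impossible. So some set $Q=Q_i\cap R$ has weight at least $\theta_i$.

Let $a\in Q$. By \eqref{eq:means}, the outcomes with $Z_t>2^{i+2}$ contribute at most $2y_a^t/2^{i+2}<2^{1-i}w_a^t$ to $\mu_a^t$. As $\mu_a^t>2^{2-i}w_a^t$, the other outcomes contribute at least $2^{1-i}w_a^t$. This is \eqref{eq:charge}.
\end{proof}

\runin{Online algorithm $\alg_\cD$ for a known distribution.}
Let $B=dm$. For each $i\geq0$, we use a separate instance $\alg_0(i)$ of the algorithm in Section~\ref{ssec:round}, with parameters $\theta_i$, $\gamma$, and $N$. Every instance receives all items. When $S_t$ arrives, proceed as follows.
\begin{enumerate}
\item Update the items. For each new item $\alpha$, buy its location independently with probability $w_\alpha$.
\item If $X^{\leq t}(S_t)>BL$, call the request \defn{heavy}. If it is still not hit, buy its cheapest point.
\item Otherwise, take $i$, $R$, and $Q$ from Lemma~\ref{lem:clique}, using a fixed tie-breaking rule. Let $T$ be the set of current items of $Q$. Pass $(R,T)$ to $\alg_0(i)$, and buy the point that it selects.
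\end{enumerate}
Step~3 is executed even if $S_t$ is already hit. Consequently, the input of $\alg_0(i)$ depends only on the requests, as Theorem~\ref{thm:round} requires.

\runin{Competitive analysis.}
Let $W_i$ be the value of $W$ for $\alg_0(i)$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:edges}
For every $i\geq0$, we have $\E[W_i]\leq18\gamma(B+1)(i+3)\,2^iL\,\E[\opt]$.
\end{lemma}
\begin{proof}
Write each edge or loop in the graph of $\alg_0(i)$ as $(\alpha,\beta)$, where $\alpha$ was created no later than $\beta$, with ties broken in a fixed way. Let $a$ and $b$ be the locations of $\alpha$ and $\beta$. Both items are current when the edge appears. So $\alpha$ is the item of $a$ that was current at the end of the update that created $\beta$. In particular, \emph{the pair $(a,\beta)$ determines the edge}.

The set of edges that first appear at time $t$ is determined by $\cF_t$. We apply \eqref{eq:charge} to $w_\alpha=w_a^t$ for each of them and take expectations:
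\begin{equation}\label{eq:tower}
\E[W_i]\leq2^{i-1}\,\E\Bigg[\sum_t\ \sum_{(\alpha,\beta)\text{ new at time }t} w_\beta\,c_{ab}\,\frac{s_a^t}{Z_t}\,\one[Z_t\leq2^{i+2}]\Bigg].
\end{equation}

Now fix the entire sequence, and consider a nonzero term on the right. The points $a$ and $b$ lie in a part $R$ of $S_t$, and $S_t$ is not heavy. Therefore
\[
s(R)\leq s(S_t)=Z_t+X^{\leq t}(S_t)/L\leq Z_t+B\leq(B+1)Z_t.
\]
Choose $\ell\in\{0,\ldots,i+2\}$ with $2^\ell\leq Z_t<2^{\ell+1}$, and put $z_\ell=(B+1)2^{\ell+1}$. Then $(a,b)$ is $z_\ell$-shallow with respect to $s$, and $s_a^t/Z_t\leq2^{-\ell}s_a$.

Each pair $(a,\beta)$ occurs at most once in \eqref{eq:tower}, and the items $\beta$ located at $b$ have total weight $X_b\leq Ls_b$. By Lemma~\ref{lem:pairs}, the double sum in \eqref{eq:tower} is at most
\[
L\sum_{\ell=0}^{i+2}2^{-\ell}\sum_{(a,b)\ z_\ell\text{-shallow}}s_as_b\,c_{ab}
\;\leq\; L\,(i+3)\cdot18\gamma(B+1)\,(c\cdot s).
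\]
The lemma follows from $\E[c\cdot s]\leq2\,\E[\opt]$.
\end{proof}

\begin{theorem}\label{thm:bayes}
For every distribution $\cD$, the expected cost of $\alg_\cD$ is $O(\log n\log(2\gamma))\cdot\E[\opt]$, where the hidden constant depends only on $d$ and $m$.
\end{theorem}
\begin{proof}
Step~1 costs at most $\E[c\cdot X]\leq L\,\E[\opt]$ in expectation.

For Step~2, fix the sequence. A heavy request is missed by the points bought in Step~1 with probability at most $e^{-BL}\leq(n+1)^{-dm}\leq1/\tau$. Its cheapest point costs at most $\opt$. There are $\tau$ requests, so Step~2 costs at most $\E[\opt]$ in expectation.

For Step~3, apply Theorem~\ref{thm:round} to $\alg_0(i)$ for each fixed sequence, with $C=c\cdot X$ and $W=W_i$, and then average over $\cD$. By \eqref{eq:means} and Lemma~\ref{lem:edges}, the expected cost of $\alg_0(i)$ is
\[
O\Big(\frac{\log(2\gamma)}{\theta_i}+\frac{(i+3)2^i}{\theta_i^2}\Big)\,L\,\E[\opt]
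=O\Big(\frac{(i+1)^5}{2^i}\,\log(2\gamma)\Big)\,L\,\E[\opt].
\]
The sum over $i$ converges, and $L=O(\log n)$.
\end{proof}

\section{Sparse Range Spaces: General Setting}
\label{sec:general}

We now remove the assumption that the input distribution is known, and then derive the geometric consequences.

\begin{theorem}\label{thm:main}
Let $d$ and $m$ be constants. Let $(P,\cR)$ be a range space on $n$ points with positive costs, VC-dimension at most $d$, and Delaunay density at most $\gamma$. There is a randomized $O(\log n\log(2\gamma))$-competitive algorithm for the \textsl{Online Weighted Hitting Set} problem in which every request is a union of at most $m$ ranges.
\end{theorem}
\begin{proof}
Let $\rho=O(\log n\log(2\gamma))$ be the factor in Theorem~\ref{thm:bayes}. Consider the finite zero-sum game in which one player picks a sequence $\sigma$ of $\tau$ requests, the other picks a deterministic online algorithm for such sequences, and the payoff is $\alg(\sigma)-\rho\,\opt(\sigma)$. By Theorem~\ref{thm:bayes}, every mixed strategy of the first player has a response with expected payoff at most 0. By the minimax theorem, a single distribution over deterministic algorithms satisfies $\E[\alg(\sigma)]\leq\rho\,\opt(\sigma)$ for every $\sigma$ of length $\tau$.

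On an arbitrary sequence, run this randomized algorithm and skip repeated requests. It receives at most $\tau$ requests. Padding them to length $\tau$ with repetitions of the last one leaves the optimum unchanged and does not decrease the cost of the algorithm.
\end{proof}

\runin{Disks and their relatives.}
Recall that a family of Jordan regions is a family of \defn{pseudo-disks} if any two of their boundaries meet in at most two points. We use two known facts.
\begin{itemize}
\item[(F1)] Let $\mathcal A$ be a finite family of pseudo-disks, and let $\mathcal B$ be another family of pseudo-disks. Join two members of $\mathcal A$ if some member of $\mathcal B$ meets them and no other member of $\mathcal A$. The resulting graph is planar (Keszegh~\cite{Kes}). Either family may consist of points, since points can be replaced by tiny disjoint disks.
\item[(F2)] Halfspaces cut out $O(k)$ two-element subsets of any $k$ points in $\RR^3$ (Clarkson and Shor~\cite{CS}).
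\end{itemize}

\begin{corollary}\label{cor:disks}
Each of the following online problems has a randomized $O(\log n)$-competitive algorithm:
\begin{enumerate}
\item hitting arbitrary disks, positive homothets of a planar convex body, or members of a given family of pseudo-disks, with $n$ weighted points in the plane;
\item hitting halfspaces with $n$ weighted points in $\RR^3$;
\item covering arriving points with $n$ given weighted disks or pseudo-disks, and dominating arriving vertices in the intersection graph of these objects;
\item weighted hitting set in any range space on $n$ elements with constant Delaunay density, and in particular in any set system of linear shallow-cell complexity.
\end{enumerate}
For disks in the first problem, the optimal randomized competitive ratio is $\Theta(\log n)$.
\end{corollary}
\begin{proof}
Linear shallow-cell complexity means that the ranges cut out $O(|Q|\,\mathrm{poly}(k))$ subsets of size at most $k$ from every $Q\subseteq P$. The case $k=2$ gives $\gamma=O(1)$. A constant $\gamma$ also bounds the VC-dimension, so (4) follows from Theorem~\ref{thm:main}. Problems (1) and (3) have $\gamma=3$ by (F1), and problem (2) has $\gamma=O(1)$ by (F2).

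For homothets, choose one homothet for each range and enlarge it slightly, so that no point of $P$ is on its boundary. Then replace the body by a nearby strictly convex one. The ranges do not change, and homothets of a strictly convex body are pseudo-disks.

Finally, every randomized algorithm has ratio at least $1+\frac12\lfloor\log_2n\rfloor$ for disks and $n$ collinear points of unit cost~\cite[Theorem~2]{ZCZ}.
\end{proof}

\runin{Axis-aligned boxes.}
Boxes can have dense Delaunay graphs. We reduce the density by cutting them at the dyadic splitting points used in~\cite{DST}.

\begin{corollary}\label{cor:boxes}
There is a randomized $O(\log n\log\log n)$-competitive algorithm for hitting axis-aligned boxes with $n$ weighted points in $\RR^2$ or $\RR^3$.
\end{corollary}
\begin{proof}
It suffices to consider $\RR^3$. Replace all coordinates by their ranks. A dyadic interval has the form $[q2^j,(q+1)2^j)$, and a dyadic box is a product of three dyadic intervals, each of length at most $2n$. Cut each side of a requested box at the midpoint of the smallest dyadic interval that contains it. The request becomes a union of at most 8 sets, each the intersection of a dyadic box with an octant. Let $\cR$ consist of all sets of this form. They are cut out by boxes, so the VC-dimension is at most 6.

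For integer coordinates, the conditions $x_h\leq a_h$ for $h=1,2,3$ hold if and only if $\sum_h4^{x_h-a_h}\leq3$. Hence octants of one orientation become halfspaces after a change of coordinates, as observed in~\cite{PT}. By (F2), for $Q\subseteq P$ and a dyadic box $D$, octants cut out $O(|Q\cap D|)$ pairs from $Q\cap D$. Every point lies in $O(\log^3n)$ dyadic boxes, so $\gamma=O(\log^3n)$. Apply Theorem~\ref{thm:main} with $m=8$.
\end{proof}

\section{A Lower Bound for Deterministic Algorithms}
\label{sec:lower}

We first construct an abstract set system that is hard for deterministic algorithms (Section~\ref{ssec:adv}), and then realize it by disks (Section~\ref{ssec:real}).

\subsection{A Recursive Instance}
\label{ssec:adv}

An algorithm is \defn{lazy} if it buys exactly one point of each request that is not yet hit, and nothing else. Postponing purchases makes any deterministic algorithm lazy without increasing its cost, so we consider only lazy algorithms.

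\runin{Construction.}
For an integer $h\geq1$, put
\[
\eta=\frac1{2h^2},\qquad K=2h^4,\qquad g_0=\lceil\log_2(2hK)\rceil,\qquad D=\lfloor h/2\rfloor-g_0.
\]
Fix $h_0\geq6$ such that $\lfloor h/2\rfloor\geq g_0\sqrt h$ for all $h\geq h_0$. Let $r(h)=\lambda h\ln h$, where $\lambda=\min\{1/24,\,1/(h_0\ln h_0)\}$.

For $h<h_0$, the instance $\mathcal I_h$ has one point of cost 1 and one range containing it. For $h\geq h_0$, it has $2^D$ \defn{top points} of cost 1, which form the leaves of a complete binary tree. Let $I_v$ be the set of top points below a node $v$. To each node $v$ of depth $g<D$, attach $K$ disjoint \defn{subinstances}. Each of them is a copy of $\mathcal I_{h_g}$, where $h_g=h-g-g_0$, with all costs multiplied by $\eta$. Note that $h/2\leq h_g<h$. The ranges of $\mathcal I_h$ are the sets $I_v\cup R$, where $R$ is a range of a subinstance attached to $v$.

By induction, the number of points of $\mathcal I_h$ is at most
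\[
2^D+\sum_{g<D}2^gK\,2^{h-g-g_0}\leq2^{h-1}+hK\,2^{h-g_0}\leq2^h.
\]

\begin{lemma}\label{lem:adv}
For every $h\geq 1$, there is an adversary for $\mathcal I_h$ with the following properties against every lazy algorithm:
\begin{enumerate}
\item at all times, the requests presented so far have a common point of cost 1;
\item the adversary eventually stops, and at that time $\alg\geq1$ and $\alg\geq r(h)\cdot\opt$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $h$. For $h<h_0$, one request suffices, since $r(h)\leq1$. Let $h\geq h_0$ and $r=r(h)$, and note that $r\leq h^2$.

The adversary plays rounds $g=0,\ldots,D-1$. Round $g$ takes place at a node $v$ of depth $g$ such that no point of $I_v$ has been bought. The adversary plays the subinstances attached to $v$ one after another. In each of them it follows the inductive strategy and adds $I_v$ to every request. Until the algorithm buys a top point, it acts as a lazy algorithm on the subinstance being played. There are two outcomes.
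\begin{itemize}
\item All $K$ subinstances are completed. Then $\alg\geq K\eta=h^2\geq\max\{1,r\}$, and the adversary stops.
\item The algorithm buys a top point, which interrupts one subinstance and ends the round. If $\alg\geq r\cdot\opt$, the adversary stops. Otherwise it moves to the child of $v$ whose set does not contain that point.
\end{itemize}
The sets $I_v$ are nested, so (1) holds and $\opt\leq1$. In both cases, stopping gives the inequalities in (2).

Suppose, for contradiction, that the adversary does not stop in any of the $D$ rounds. Let $a_g$ be the amount spent in the completed subinstances of round $g$. By induction, their requests have a hitting set of cost at most $a_g/r(h_g)$. The requests of the interrupted subinstance have a hitting set of cost $\eta$. As the adversary did not stop after round $k$,
\[
\sum_{g\leq k}(a_g+1)\;\leq\;\alg\;<\;r\sum_{g\leq k}\Big(\frac{a_g}{r(h_g)}+\eta\Big)\qquad\text{for }k=0,\ldots,D-1.
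\]
The function $(\ln x)/x$ decreases for $x\geq3$, and $(1-u)^{-2}\leq1+6u$ for $0\leq u\leq1/2$. Hence
\[
\frac{r}{r(h_g)}\leq\Big(\frac h{h_g}\Big)^2\leq1+\frac{6(g+g_0)}h.
\]
Put $e_g=6a_g(g+g_0)/h$. Since $r\eta\leq1/2$, we obtain $\sum_{g\leq k}e_g\geq(k+1)/2$ for all $k<D$. The coefficients $1/(g+g_0)$ decrease, so summation by parts gives
\[
\sum_{g<D}a_g=\frac h6\sum_{g<D}\frac{e_g}{g+g_0}\geq\frac h{12}\sum_{g<D}\frac1{g+g_0}\geq\frac h{12}\ln\frac{\lfloor h/2\rfloor}{g_0}\geq\frac{h\ln h}{24}\geq r.
\]
Thus $\alg\geq r\geq r\cdot\opt$ after the last round, and the adversary would have stopped.
\end{proof}

\subsection{Realization by Disks}
\label{ssec:real}

A \defn{parabolic drawing} of a set system places its points in the plane and assigns to each range $R$ a polynomial $f_R$ of degree at most 2. The points of $R$ must lie strictly below the graph of $f_R$, and all other points strictly above it.

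\begin{lemma}\label{lem:draw}
Every instance $\mathcal I_h$ has a parabolic drawing.
\end{lemma}
\begin{proof}
The claim is clear for $h<h_0$, and we proceed by induction. Place the top points at $(1,0),\ldots,(2^D,0)$, in the order of the leaves. For a node $v$ of depth $g<D$ whose top points have $x$-coordinates $l,\ldots,l'$, let
\[
f_v(x)=4^{Dg}\,(x-l+\tfrac12)(l'+\tfrac12-x)\qquad\text{and}\qquad x_v=(l+l')/2.
\]
The points of $I_v$ are strictly below the graph of $f_v$, and the other top points are strictly above it. We have $f_v(x_v)\geq4^{Dg}$. For a proper ancestor $u$ of $v$, we have $f_u\leq4^{D(g-1)}4^{D-1}<4^{Dg}$ everywhere. For every remaining internal node $u\neq v$, we have $f_u(x_v)\leq0$. So $f_v$ strictly exceeds all the other polynomials in a neighborhood of $x_v$.

Choose distinct values $x_{v,1},\ldots,x_{v,K}$ in this neighborhood, and let $f_{v,b}(x)=f_v(x)-\xi(x-x_{v,b})^2$. For small $\xi>0$, each top point is on the same side of $f_{v,b}$ as of $f_v$. Moreover, the point $z_{v,b}=(x_{v,b},f_v(x_{v,b}))$ lies on the graph of $f_{v,b}$ and strictly above the graph of every other $f_{u,b'}$.

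Take a drawing of the $b$th subinstance attached to $v$. For $\delta>0$, transform its points and polynomials by
\[
(x,y)\mapsto\big(x_{v,b}+\delta x,\ f_{v,b}(x_{v,b}+\delta x)+\delta^3y\big),\qquad
f_R\mapsto f_{v,b}(x)+\delta^3f_R\Big(\frac{x-x_{v,b}}\delta\Big).
\]
This preserves all relations within the subinstance. As $\delta\to0$, its points converge to $z_{v,b}$, and its polynomials converge coefficientwise to $f_{v,b}$. All other required inequalities hold strictly in the limit, so they hold for small $\delta$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $\eps>0$ and every sufficiently large $n$, there is a set $P$ of $n$ weighted points in the plane on which every deterministic algorithm for hitting disks has competitive ratio $\Omega(\log n\log\log n)$. This holds even if all radii are in $[1,1+\eps]$ and a fixed line separates $P$ from the centers of the disks. The hidden constant is absolute.
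\end{theorem}
\begin{proof}
Let $h=\lfloor\log_2n\rfloor$. Take a parabolic drawing of $\mathcal I_h$, scaled horizontally so that all points have $|x|\leq1/2$. For $\delta>0$, map the point $(x,y)$ to
\[
z=(z_1,z_2)=\Big(1+\frac{\delta y}{1+x^2}\Big)\Big(\frac{2x}{1+x^2},\ \frac{1-x^2}{1+x^2}\Big).
\]
The second factor is a unit vector whose second coordinate is at least $3/5$. Write each polynomial as $f_R(x)=a_0(1+x^2)+2a_1x+a_2(1-x^2)$, and assign to $R$ the disk
\[
\{z\in\RR^2:\ |z|^2\leq1+2\delta(a_0+a_1z_1+a_2z_2)\}.
\]
For the image $z$ of $(x,y)$, we have
\[
|z|^2-1-2\delta(a_0+a_1z_1+a_2z_2)=\frac{2\delta\,(y-f_R(x))}{1+x^2}+O(\delta^2).
\]
Hence, for small $\delta$, this disk contains exactly the points of $R$. As $\delta\to0$, all centers tend to the origin and all radii tend to 1. For small $\delta$, the line $z_2=1/2$ therefore separates the points from the centers, and after a final scaling all radii are in $[1,1+\eps]$.

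Add points high above all the disks until there are exactly $n$ points. By Lemma~\ref{lem:adv}, every deterministic algorithm has ratio at least $r(h)=\Omega(\log n\log\log n)$.
\end{proof}

\section{Conclusions and Open Problems}

For $n$ weighted points and arbitrary disks, the randomized competitive ratio of the \textsl{Online Hitting Set} problem is $\Theta(\log n)$, the same as for unit costs. The upper bound holds for all range spaces of constant Delaunay density. For deterministic algorithms, in contrast, costs make the problem strictly harder, already for disks of nearly equal radii.

Our algorithm is an optimal strategy of a finite but very large game. It is open whether the ratio $O(\log n)$ can be achieved in polynomial time. The deterministic ratio for weighted points and disks is also not determined: it lies between $\Omega(\log n\log\log n)$ and $O(\log^2n)$. Finally, we do not know whether the factor $\log\log n$ in Corollary~\ref{cor:boxes} is necessary.

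\end{document}
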